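\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\hyp}{{}_2F_1}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Exact solution of the three-boson problem at vanishing energy\\ from two to four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zero-range model of three identical bosons is solved at zero energy in every dimension $2\le d<4$. For $d>2$, an exact expression is obtained for the rate of recombination to the shallow dimer, with or without the Efimov effect. The known three-dimensional formula is a special case. In two dimensions, the atom-dimer phase shifts at the breakup threshold are $(2\pi/\sqrt3)(\sqrt3-2)^{|M|}$, and the $s$-wave recombination amplitude vanishes identically. The accepted threshold law $1/|\ln E|^{6}$ therefore has a zero coefficient in the universal limit. It is replaced by a $d$-wave law $E^2/|\ln E|^3$, whose coefficient is calculated.
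\end{abstract}

\section{Introduction}

Three-body recombination, in which two atoms bind while a third one carries away the released energy, sets the lifetime of most ultracold Bose gases. When the scattering length $a$ greatly exceeds the range of the forces, the formation of the shallow dimer is universal and is described by zero-range interactions~\cite{BH}. In three dimensions, the Efimov effect~\cite{Efimov} makes its rate oscillate with $\ln a$.

This rate is known exactly at threshold. It was derived by Macek, Ovchinnikov and Gasaneo~\cite{MOG}, by Petrov (see Ref.~\cite{PetrovRev}), and by Gogolin, Mora and Egger~\cite{GME,MGE}. Ref.~\cite{MGE}, which is our starting point, solves the Skorniakov--Ter-Martirosian equation~\cite{STM} by Barnes-type integrals over power functions. Related solutions exist for fermions~\cite{Petrov03} and for mixtures~\cite{HHP}. All of them are three-dimensional.

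Much less is known in other dimensions. The Efimov effect occurs for $2.30<d<3.76$~\cite{Nielsen}, and a continuous $d$ is used to model squeezed traps~\cite{GJ,Rosa}. The analytical results in this field mainly concern infinite scattering length. In the plane, the zero-range problem has been treated numerically~\cite{KM,HH}, and recombination was found to vanish at low energy $E=\hbar^2\kappa^2/m$~\cite{HH}. D'Incao, Anis and Esry~\cite{DAE} explained this by a WKB argument. They found that each angular momentum $M$ contributes a term $\propto\kappa^{2\lambda}/|\ln\kappa a|^{2\gamma}$, with $(\lambda,\gamma)=(0,3)$ for $M=0$ and $(2,3/2)$ for $|M|=2$. The prefactors were assumed to be universal and were left to a fit. The total rate would then decrease as $1/|\ln \kappa a|^6$. Recently, Liang, Yu and Tan~\cite{LYT} studied the planar zero-energy wavefunction for finite-range potentials, including its polynomial growth in the logarithm of the hyperradius, and introduced a three-body scattering area. To our knowledge, no exact recombination rate is available for $2\le d<4$ other than at $d=3$.

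In this paper, the exact solution is extended to this whole interval. For $2<d<4$ we obtain the threshold rate, Eq.~\eqref{main}, and the position of its zeros relative to the Efimov resonances, Eq.~\eqref{zeros}. For $d=2$ we solve every partial wave and show that the prefactor of the $1/|\ln\kappa a|^6$ law is exactly zero. The rate is smaller by a factor $E^2$, up to logarithms, and is given by Eq.~\eqref{law}. The zero-energy results involve no approximation within the zero-range model. Eqs.~\eqref{law} and~\eqref{swave} follow from them by asymptotic matching and hold to leading logarithmic order.

Sec.~\ref{model} defines the model. It is solved for $2<d<4$ in Sec.~\ref{solution}, and the rate is extracted in Sec.~\ref{rate}. Sec.~\ref{plane} treats two dimensions and Sec.~\ref{conclusion} concludes.

\section{Zero-range model}\label{model}

\subsection{Integral equation}

We set $\hbar=m=1$ and $\eps=d-2$, with $0<\eps<2$ until Sec.~\ref{plane}. As in Ref.~\cite{MGE}, the Jacobi coordinates are ${\bf y}={\bf r}_1-{\bf r}_2$ and ${\bf x}=(2/\sqrt3)[{\bf r}_3-({\bf r}_1+{\bf r}_2)/2]$. The three choices of pair are labelled $({\bf x}_i,{\bf y}_i)$, and the other two have ${\bf x}_i=-{\bf x}/2\pm\sqrt3\,{\bf y}/2$. The hyperradius is $R=(x^2+y^2)^{1/2}$ and the kinetic energy is $-\nabla_{\bf x}^2-\nabla_{\bf y}^2$. For rotationally invariant states $d$ enters only as a parameter, which defines the model at non-integer $d$.

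The Green's function $g_q(y)$ of $-\nabla_{\bf y}^2+q^2$ has the short-distance form
\be\label{green}
g_q(y)=g_0(y)-c_d\,q^{\eps}+o(1),\qquad c_d=-\frac{\Gamma(1-d/2)}{(4\pi)^{d/2}}>0 .
\ee
The interaction is the Bethe-Peierls condition
\be\label{BP}
\psi({\bf x},{\bf y})=f({\bf x})\left[g_0(y)-\sigma c_d|a|^{-\eps}\right]+o(1),\qquad y\to0,\qquad \sigma={\rm sgn}\,a .
\ee
For $a>0$ there is a dimer with binding energy $E_b=1/a^2$. We take $|a|=1$ until the end of the calculation.

The wavefunction obeys the free Schr\"odinger equation with the source ${\cal S}=\sum_i f({\bf x}_i)\delta({\bf y}_i)$. At $E=0$ and without an incoming three-atom wave, its Fourier transform is $\sum_i f({\bf k}_i)/(k^2+p^2)$. Imposing Eq.~\eqref{BP} on this expression gives
\be\label{STM}
(k^\eps-\sigma)f({\bf k})=\frac{2}{c_d}\left(\frac43\right)^{\eps/2}\int\frac{d^dk'}{(2\pi)^d}\,\frac{f({\bf k}')}{k^2+k'^2+{\bf k}\cdot{\bf k}'} .
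\ee
This homogeneous equation will be sufficient to obtain the rate.

\subsection{Three-body boundary condition}

For $|{\rm Re}\,\nu|<1$, the right-hand side of Eq.~\eqref{STM} maps $k^{1-d-\nu}$ to $[1-G(\nu)]\,k^{\eps+1-d-\nu}$, with (appendix~\ref{appG})
\be\label{G}
G(\nu)=1-2\left(\frac43\right)^{\eps/2}\frac{\sin(\pi\eps/2)}{\cos(\pi\nu/2)}\;\hyp\left(\frac{1+\nu}{2},\frac{1-\nu}{2};\frac d2;\frac14\right).
\ee
The equation $G=0$ is the known scale-invariant eigenvalue equation~\cite{Nielsen}. Appendix~\ref{appG} shows that $G$ has exactly two zeros $\pm s$ in the strip $|{\rm Re}\,\nu|\le1$. In the Efimov window, where $G(0)<0$, one has $s=is_0$ with $s_0>0$. Outside it, $0<s<1$. We leave aside the two dimensions for which $s=0$.

At large $k$, a solution may contain both powers $k^{1-d\pm s}$. In the Efimov window, the three-body parameter fixes their relative phase,
\be\label{BC}
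f(k)\propto k^{1-d}\sin[s_0\ln(k/\Lambda)],\qquad k\to\infty .
\ee
Outside the window we exclude the power $k^{1-d+s}$, as is appropriate in the absence of a three-body resonance.

\section{Zero energy solution}\label{solution}

We look for $s$-wave solutions of the form
\be\label{Mellin}
f(k)=k^{1-d}\int_{c-i\infty}^{c+i\infty}\frac{d\nu}{2i\pi}\,F(\nu)\,k^{-\nu},\qquad -1<c<-{\rm Re}\,s,
\ee
with $F$ analytic and bounded for $c-\eps\le{\rm Re}\,\nu\le c$. The integral is a Fourier transform in $\ln k$ in the sense of distributions, which allows for an atom-dimer singularity at $k=1$. After a shift of the contour by $\eps$, Eq.~\eqref{STM} becomes
\be\label{diff}
F(\nu-\eps)=\sigma\,G(\nu)F(\nu).
\ee

\subsection{Solutions for $a>0$}

We first remove the zeros and poles of $G$ by defining
\be
\tilde G(\nu)=\frac{1-\nu^2}{s^2-\nu^2}\,G(\nu).
\ee
In the strip $|{\rm Re}\,\nu|\le1$ this function is even, analytic and free of zeros. It is positive on the imaginary axis and equals $1+O(\nu^{-2})$ at infinity. Hence $\ln\tilde G$ is analytic in the strip and vanishes at both ends. The Cauchy-type integral
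\be\label{I}
I(\nu)=\frac1{2i\eps}\int_{c'-i\infty}^{c'+i\infty}d\mu\,\ln\tilde G(\mu)\,\cot\frac{\pi(\nu-\mu)}{\eps},\qquad c'-\eps<{\rm Re}\,\nu<c',\quad |c'|\le1,
\ee
then defines an analytic function for $-1-\eps<{\rm Re}\,\nu<1$. The values $I(\nu-\eps)$ and $I(\nu)$ have the same integrand, but their contours pass on opposite sides of $\mu=\nu$. The residue at this point gives
\be\label{Ijump}
I(\nu-\eps)-I(\nu)=\ln\tilde G(\nu).
\ee
The choice $c'=0$ shows that $I(-\eps-\nu)=-I(\nu)$ and $I(\pm i\infty)=\pm i\bar\eta$. The choice $c'=-1+\eps/2$ gives $I(-1)$. The two constants are real:
\be\label{consts}
\bar\eta=-\frac1\eps\int_0^\infty dt\,\ln\tilde G(it),\qquad
I(-1)=\frac1\eps\int_0^\infty dt\,\tanh\frac{\pi t}{\eps}\;\arg\tilde G\!\left(1-\frac\eps2+it\right).
\ee

The rational factor is restored with Gamma functions. For $u=\pm s$,
\be\label{Fu}
F_u(\nu)=\frac{\Gamma\!\left(\frac{u-\nu}{\eps}\right)\Gamma\!\left(1+\frac{1+\nu}{\eps}\right)}{\Gamma\!\left(\frac{1-\nu}{\eps}\right)\Gamma\!\left(1+\frac{u+\nu}{\eps}\right)}\;e^{I(\nu)}
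\ee
solves Eq.~\eqref{diff} with $\sigma=+1$. It is analytic for $-1-\eps<{\rm Re}\,\nu<{\rm Re}\,u$. Its first pole on the right, at $\nu=u$, produces the large-$k$ behaviour $k^{1-d-u}$. Stirling's formula and the reflection formula give, respectively,
\be\label{values}
F_u(\pm i\infty)=e^{\pm i[\bar\eta+\pi(1-u)/\eps]},\qquad F_u(-1)={\cal P}\sin\frac{\pi(1-u)}{\eps},
\ee
where
\be\label{P}
{\cal P}=\frac{\Gamma\!\left(\frac{1+s}{\eps}\right)\Gamma\!\left(\frac{1-s}{\eps}\right)}{\pi\,\Gamma(2/\eps)}\,e^{I(-1)}
\ee
is real and is the same for both signs of $u$.

The solutions of the form~\eqref{Mellin} are now easily classified. For any of them, $F/F_s$ has period $\eps$ and is bounded at $\pm i\infty$. Its only possible poles are simple and lie at $\nu=-s$ modulo $\eps$, where $F_s$ vanishes. By Liouville's theorem it is a combination of $1$ and $\cot[\pi(\nu+s)/\eps]$. For real $s$, the cotangent produces the excluded power $k^{1-d+s}$, so that $F\propto F_s$. For imaginary $s$, the identity
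\be\label{ratio}
\frac{F_s(\nu)}{\sin[\pi(\nu+s)/\eps]}=\frac{F_{-s}(\nu)}{\sin[\pi(\nu-s)/\eps]}
\ee
shows that $F_s$ and $F_{-s}$ form a basis.

\subsection{Atom-dimer phase shift}

The physical solution can be chosen real. We normalize it by $F(\pm i\infty)=e^{\pm i\eta}$. The tails of the integral~\eqref{Mellin} then give, near $k=1$,
\be\label{sing}
f(k)\simeq\cos\eta\;\delta(k-1)+\frac{\sin\eta}{\pi}\,{\rm P}\frac1{k-1}.
\ee
This is a standing atom-dimer wave, and $\eta$ is its phase shift at the breakup threshold.

According to Eq.~\eqref{values}, both $F_s$ and $F_{-s}$ satisfy the linear relation
\[
2iF(-1)={\cal P}\left[e^{-i\bar\eta}F(i\infty)-e^{i\bar\eta}F(-i\infty)\right].
\]
It thus holds for the physical solution, with the result
\be\label{key}
F(-1)={\cal P}\sin(\eta-\bar\eta).
\ee
Outside the Efimov window $F=F_s$, and $\eta-\bar\eta=\pi(1-s)/\eps$.

\subsection{Exact solution for $a<0$ and three-body parameter}

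Consider now the Efimov window. For $\sigma=-1$ the ratio $F/F_s$ is antiperiodic, and the same argument leaves a single solution, the function~\eqref{ratio}. It decays at $\pm i\infty$, so that $f$ is regular at $k=1$. It describes a trimer at the three-atom threshold. It meets the condition~\eqref{BC} only at a geometric sequence of scattering lengths, and we call $a_-$ any one of them.

Up to the common factor $1/\sin(2\pi s/\eps)$, the residues of the function~\eqref{ratio} at $\nu=\pm s$ are those of $F_s-F_{-s}$. When lengths are restored, $F_u$ contributes $k^{1-d}(k|a|)^{-u}$ at large $k$. The solution at $a>0$ with the same three-body parameter is therefore
\be
F\propto\frac{e^{i\theta}F_{is_0}-e^{-i\theta}F_{-is_0}}{2i},\qquad \theta=s_0\ln\frac{a}{|a_-|}.
\ee
Eq.~\eqref{values} then yields
\be\label{etaEf}
\eta-\bar\eta=\frac\pi\eps+\arg\sin(\theta-i\tau),\qquad \tau=\frac{\pi s_0}{\eps}.
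\ee

\section{Rate of three-body recombination}\label{rate}

\subsection{Formalism}

Let $\alpha_{\rm rec}n^3$ be the number of events per unit time and volume in a non-condensed gas of density $n$. Let $J$ be the outgoing atom-dimer flux in $({\bf x},{\bf y})$ space when the incoming three-atom wave equals one at the origin. There are $N^3/6$ triples, each with a symmetrized wave of amplitude $(6/V^3)^{1/2}$, and the Jacobian of the coordinates is $(3/4)^{d/2}$. Thus
\be\label{alphaJ}
\alpha_{\rm rec}=(3/4)^{d/2}J .
\ee

By time reversal, the transition amplitude $T$ is the overlap of the free three-atom wave with the source ${\cal S}$ of the atom-dimer scattering state. At $E=0^+$ the free wave is constant, and the overlap is three times the contact function at $k=0$.

The normalized dimer is $\sqrt Z g_1(y)$, where $1/Z=\int d^dy\,g_1^2=c_d\eps/2$ follows by differentiating Eq.~\eqref{green} with respect to $q^2$. The normalized incoming state is $\sqrt{Z/3}\sum_ig_1(y_i)e^{i{\bf q}\cdot{\bf x}_i}$ with $q=1$. The $s$-wave part of $(2\pi)^d\delta({\bf k}-{\bf q})$ is $(2\pi)^d\delta(k-1)/S_d$, with $S_d=2\pi^{d/2}/\Gamma(d/2)$. With the normalization~\eqref{sing} we therefore have $|T|=\sqrt{3Z}\,(2\pi)^d|f(0)|/S_d$, and
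\be\label{J}
J=2\pi\int\frac{d^dq}{(2\pi)^d}\,\delta(q^2-1)\,|T|^2=\frac{6\pi(2\pi)^d}{\eps\,c_dS_d}\,f(0)^2 ,\qquad
c_dS_d=\frac{2^{1-d}\,\pi}{\Gamma(d/2)^2\sin(\pi\eps/2)} .
\ee

The value $f(0)$ is the residue of $F$ at its first pole on the left, $\nu=-1-\eps$. By Eq.~\eqref{diff},
\be\label{f0}
f(0)=F(-1)\Res_{\nu=-1}G=-\frac4\pi\left(\frac43\right)^{\eps/2}\sin\frac{\pi\eps}{2}\;F(-1).
\ee

\subsection{Result for the recombination rate}

Combining Eqs.~\eqref{key} and~\eqref{alphaJ}--\eqref{f0}, we find for $2<d<4$
\be\label{main}
\alpha_{\rm rec}={\cal A}_d\,\sin^2(\eta-\bar\eta)\,\frac{\hbar a^{2d-2}}{m},\qquad
{\cal A}_d=\frac{576}{\eps}\left(\frac{8\pi}{\sqrt3}\right)^{\eps}\Gamma\!\left(\frac d2\right)^2\sin^3\frac{\pi\eps}{2}\;{\cal P}^2 .
\ee
The amplitude ${\cal A}_d$ involves one quadrature, through Eqs.~\eqref{consts} and~\eqref{P}. The interference factor is elementary. Outside the Efimov window it is
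\be\label{out}
\sin^2(\eta-\bar\eta)=\sin^2\frac{\pi(1-s)}{\eps},
\ee
and inside the window Eq.~\eqref{etaEf} gives
\be\label{in}
\sin^2(\eta-\bar\eta)=\frac{\left[\sin(\pi/\eps)\cosh\tau\,\sin\theta-\cos(\pi/\eps)\sinh\tau\,\cos\theta\right]^2}{\sinh^2\tau+\sin^2\theta}.
\ee
In the latter case the rate vanishes at the scattering lengths $a_+$ that obey
\be\label{zeros}
\tan\left(s_0\ln\frac{a_+}{|a_-|}\right)=\tanh\left(\frac{\pi s_0}{d-2}\right)\cot\left(\frac{\pi}{d-2}\right).
\ee

For $d=3$, the reflection property of $I$ and Eq.~\eqref{Ijump} give $e^{2I(-1)}=\tilde G(0)=-G(0)/s_0^2$, with $G(0)=1-4\pi/(3\sqrt3)$. Eq.~\eqref{main} becomes
\be
\alpha_{\rm rec}=128\pi^2(4\pi-3\sqrt3)\,\frac{\cos^2\theta}{\sinh^2(\pi s_0)+\sin^2\theta}\,\frac{\hbar a^4}{m}.
\ee
This is the result of Refs.~\cite{MOG,GME,MGE}, with $\delta_1=\theta+\pi/2$ in the notation of Ref.~\cite{MGE}. Eq.~\eqref{zeros} reduces to the known ratio $a_+/|a_-|=e^{\pi/2s_0}$~\cite{GME}. In general the zeros are not midway between the resonances. For $d=8/3$, for instance, $a_+=|a_-|$.

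Without the Efimov effect, the rate vanishes for all $a$ whenever $(1-s)/\eps$ is an integer. These zeros resemble those found by Petrov for fermions at special mass ratios~\cite{Petrov03}. Expanding Eq.~\eqref{G} near $\nu=1$ gives
\be\label{limit}
\frac{1-s}{\eps}=2+3\eps\ln\frac43+O(\eps^2).
\ee
This ratio reaches $1/\eps>3$ at the lower edge of the Efimov window, so at least one zero lies in $2<d<2.30$. More importantly, it tends to an integer as $d\to2$. The plane itself thus appears to be an interference zero. We now establish this directly.

\section{The two-dimensional problem}\label{plane}

We keep $E_b=1/a^2$, so that the conventional planar scattering length is $2e^{-\gamma_E}a$, with $\gamma_E$ Euler's constant. The contact condition reads
\be\label{BP2}
\psi=u({\bf x})\left[\ln(y/2a)+\gamma_E\right]+o(1),\qquad y\to0,
\ee
and the dimer is $K_0(y/a)$. No three-body parameter is needed~\cite{Nielsen,KM}: the wavefunction is at most logarithmically singular at $R=0$. It is convenient to work in real space, with total angular momentum $M\ge0$. Negative values follow by complex conjugation of the angular factors.

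\subsection{Solutions in all partial waves}

Let $X_i$ be the complex number that represents ${\bf x}_i$, and let $\varphi$ be the polar angle of ${\bf x}$. With $b_\pm=(M+1\pm\nu)/2$, we use the standard hyperangular functions~\cite{Nielsen,KM}
\be\label{v}
v_\nu=-\frac{\Gamma(b_+)\Gamma(b_-)}{2\,M!}\sum_{i=1}^3\left(\frac{X_i}{R}\right)^M\hyp\left(b_+,b_-;M+1;\frac{x_i^2}{R^2}\right).
\ee
The product $R^{\nu-1}v_\nu$ is symmetric, and it is harmonic away from the contact planes $y_i=0$. As $y\to0$, one term of the sum is logarithmic and the other two have $X_i=-X/2$. The logarithmic expansion of $\hyp$ gives
\be\label{vlim}
v_\nu=e^{iM\varphi}\left[\ln\frac yR+\gamma_E-\frac{C'(\nu)}{C(\nu)}\right]+o(1),
\ee
where
\be\label{C}
C(\nu)=\frac{\Gamma(b_-)}{\Gamma(b_+)}\,F_M(\nu),\qquad F_M(\nu)=\exp\int_0^\nu W_M(\mu)\,d\mu,
\ee
and
\be\label{WM}
W_M(\nu)=\left(-\frac12\right)^M\frac{\Gamma(b_+)\Gamma(b_-)}{M!}\,\hyp\left(b_+,b_-;M+1;\frac14\right).
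\ee
The relation $F_0'=W_0F_0$ is the limit $\eps\to0$ of Eq.~\eqref{diff}. From now on the index of $F$ denotes the angular momentum.

Set $\rho=R/2a$ and consider $\psi=\int d\nu\,C(\nu)\rho^{\nu-1}v_\nu$ along some contour. By Eq.~\eqref{vlim}, as $y\to0$,
\be\label{defect}
\psi\simeq u({\bf x})\left[\ln\frac y{2a}+\gamma_E\right]-e^{iM\varphi}\int d\nu\,\partial_\nu\!\left[C\rho^{\nu-1}\right],\qquad u=e^{iM\varphi}\int d\nu\,C\rho^{\nu-1}.
\ee
Therefore $\psi$ is an exact zero-energy solution whenever $C\rho^{\nu-1}$ takes the same value at both ends of the contour. This is the case for contours that go to infinity along rays inside the first or fourth quadrant. There the Gamma functions make $C$ decay faster than any exponential, which also justifies taking $y\to0$ under the integral.

The behaviour at large $x$ and fixed $y$ follows from
\[
\int_{-i\infty}^{i\infty}\frac{d\nu}{2i\pi}\,\frac{\Gamma(b_-)}{\Gamma(b_+)}\left(\frac x{2a}\right)^{\nu-1}=2J_M(x/a)=H^{(1)}_M(x/a)+H^{(2)}_M(x/a).
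\]
The two Hankel functions come from the saddle points $\nu\simeq\pm ix/a$. Near these points $F_M$ has reached its limits $e^{\pm i\eta_M}$, with $\eta_M=\int_0^\infty W_M(it)\,dt$. With the measure $d\nu/2i\pi$, each branch of the contour that leaves through the upper half-plane thus produces an outgoing wave $H^{(1)}_M(x/a)K_0(y/a)e^{iM\varphi}$ with a coefficient of unit modulus. A branch in the lower half-plane produces an incoming wave.

The atom-dimer scattering state $\chi_M$ corresponds to the contour that runs from the fourth to the first quadrant through $\nu=0$. Its phase shift is $\eta_M$. Expanding in powers of $\cos\vartheta$, as in appendix~\ref{appG}, one checks that
\be
W_M(\nu)=2\int_{-\infty}^\infty dt\,e^{-\nu t}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\frac{\cos M\vartheta}{2\cosh t+\cos\vartheta},\qquad |{\rm Re}\,\nu|<M+1 .
\ee
Fourier inversion at $t=0$ then gives all the phase shifts at the breakup threshold,
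\be\label{etaM}
\eta_M=\int_0^{2\pi}d\vartheta\,\frac{\cos M\vartheta}{2+\cos\vartheta}=\frac{2\pi}{\sqrt3}\,(\sqrt3-2)^{M}.
\ee

\subsection{Absence of recombination at zero energy}\label{absence}

The first pole of $W_M$ on the right is at $\nu=M+1$. Near this point,
\be\label{gammaM}
F_M(\nu)\simeq B_M\,(M+1-\nu)^{1-\gamma_M},\qquad \gamma_M=1+2\left(-\tfrac12\right)^M,
\ee
which defines a constant $B_M>0$. It follows that
\[
C\simeq\frac{2B_M}{M!}\,(M+1-\nu)^{-\gamma_M},\qquad v_\nu\simeq-\frac{h_M}{R^M(M+1-\nu)},\qquad h_M=\sum_iX_i^M .
\]
The exponents $\gamma_0=3$ and $\gamma_2=3/2$ agree with Ref.~\cite{DAE}. For $M=1$ the harmonic polynomial $h_1$ is zero, and we leave this case out.

Let $\Psi_M=\int(d\nu/2i\pi)\,C\rho^{\nu-1}v_\nu$ be taken along a loop that comes from infinity in the first quadrant, encircles $\nu=M+1$ only, and returns. This exact solution is regular at $R=0$ and has no incoming atom-dimer wave. When the three atoms are far apart, the neighbourhood of $\nu=M+1$ dominates. Hankel's formula for $1/\Gamma$ gives, up to a constant phase,
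\be\label{three}
\Psi_M\simeq\frac{2B_M}{M!\,\Gamma(\gamma_M+1)}\,\frac{h_M}{(2a)^M}\,(\ln\rho)^{\gamma_M}.
\ee
The two branches of the loop have opposite orientations, and $C$ differs between them by the factor $e^{2i\pi\gamma_M}$. Again up to a phase, the outgoing atom-dimer wave is
\be\label{outgoing}
2\sin(\pi\gamma_M)\,H^{(1)}_M(x/a)\,K_0(y/a)\,e^{iM\varphi}.
\ee

For $M=0$ the exponent is the integer $3$, and \emph{the outgoing wave is absent}. The loop closes, so that
\be\label{Psi0}
\Psi_0=\Res_{\nu=1}\,C(\nu)\rho^{\nu-1}v_\nu
\ee
is a cubic polynomial in $\ln R$, with angle-dependent coefficients, at all distances. Using Eq.~\eqref{Wexp} below, its contact function is
\be
u(x)\propto\ln^2\left(\frac{2e^{\gamma_E}x}{3a}\right)+\frac12{\rm Li}_2\left(\frac14\right)-\frac{\pi^2}{12},
\ee
which has no oscillating part. The polynomial growth at large distance is generic in the plane~\cite{LYT}. The point here is that, at zero range, the polynomial is the entire solution.

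No other solution can restore the outgoing wave. To see this, we examine the decay of $\chi_0$ in the three-atom region. It is set by the singularities in ${\rm Re}\,\nu<0$ of $Cv_\nu$, and these can only come from $F_0(\nu)=1/F_0(-\nu)$. At $\nu=-1$, $F_0$ has a double zero and is analytic. At $\nu=-3$ it has a simple pole, but the sum in Eq.~\eqref{v} is then $\sum_i(1-2x_i^2/R^2)=0$. The first singularity is at $\nu=-5$, and $\chi_0$ decays as $R^{-6}$ up to logarithms.

Now apply Green's identity on a large sphere, averaged over its radius, to $\chi_0$ and any zero-energy solution of logarithmic growth. The three-atom region gives no contribution. The Wronskian in the atom-dimer region must then vanish, so a solution with no incoming atom-dimer wave has no outgoing one. For $M=2$, where $\chi_2\sim R^{-4}(\ln R)^{-3/2}$, the same identity shows that the outgoing wave is fixed by the coefficient of the growing term~\eqref{three}.

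\subsection{Threshold law}

Let $E=\kappa^2$ and $\ell=\ln(1/\kappa a)\gg1$. At $R\sim1/\kappa$ the pair scattering amplitudes are of order $1/\ell$, and the wavefunction is the symmetrized plane wave up to corrections of that relative order. For $R\ll1/\kappa$ it is a combination of the zero-energy solutions, with corrections in powers of $E$. A term $\beta h_M$ in the Taylor expansion of the plane wave is matched to $\Psi_M$ by setting $\ln\rho=\ell$ in Eq.~\eqref{three}.

A wave $H^{(1)}_M(x/a)K_0(y/a)e^{iM\varphi}$ in each of the three atom-dimer regions carries the total flux $J=3\times8\times\pi a^2$. By Eq.~\eqref{alphaJ} this amounts to $\alpha_{\rm rec}=18\pi a^2$. The term $\beta h_M$ therefore contributes
\be\label{partial}
18\pi a^2\,\frac{\sin^2(\pi\gamma_M)}{\ell^{2\gamma_M}}\left[\frac{|\beta|\,(2a)^M M!\,\Gamma(\gamma_M+1)}{B_M}\right]^2 .
\ee

For $M=0$ one has $\beta=1/3$, and Eq.~\eqref{partial} is $72\pi a^2\sin^2(\pi\gamma_0)/(B_0^2\ell^6)$. This is the law of Ref.~\cite{DAE}, but its coefficient is zero. Since $\Psi_0$ has no outgoing wave at all, the cancellation holds to all orders in $1/\ell$.

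The normalization can be checked against Sec.~\ref{rate}. As $\eps\to0$, Eq.~\eqref{Ijump} becomes $I'=W_0-4/(1-\nu^2)$, so that $e^{I(-1)}\to4/B_0$. Eqs.~\eqref{P} and~\eqref{limit} then give ${\cal A}_d\simeq72\pi\eps^6/B_0^2$. This is the same prefactor, with $\eps$ in the role of the coupling $1/\ell$.

We must therefore go further in the expansion of the plane wave. Bose symmetry removes the linear term. Let $K$ and $P$ be the complex numbers that represent the momenta conjugate to ${\bf x}$ and ${\bf y}$, with $|K|^2+|P|^2=E$. Averaging $-({\bf k}\cdot{\bf x}+{\bf p}\cdot{\bf y})^2/2$ over permutations, and using $h_2=\frac32(X^2+Y^2)$, gives the quadratic term
\be
-\frac{ER^2}{8}+\beta h_2+\beta^*h_2^*,\qquad \beta=-\frac{(K^2+P^2)^*}{24}.
\ee
The first part is the correction of order $E$ to the $s$ wave. It is treated in appendix~\ref{appS} and contributes only $O(E^2/\ell^6)$. Terms of higher degree contribute $O(E^3)$ up to logarithms.

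The waves $M=\pm2$ thus dominate, and for them $\sin^2(\pi\gamma_2)=1$. On the energy shell $|K|^2/E$ is uniformly distributed in $[0,1]$, so that $\langle|K^2+P^2|^2\rangle=2E^2/3$ and $2\langle|\beta|^2\rangle=E^2/432$. Eq.~\eqref{partial} gives the rate averaged over the directions of incidence,
\be\label{law}
\alpha_{\rm rec}(E)=\frac{3\pi^2}{2B_2^2}\,\frac{\hbar a^2}{m}\,\frac{(\kappa a)^4}{\ln^3(1/\kappa a)}\left[1+O\!\left(\frac1\ell\right)\right],
\ee
where, from Eqs.~\eqref{C} and~\eqref{gammaM},
\be\label{B2}
B_2=\sqrt6\,\exp\int_0^3d\nu\left[W_2(\nu)-\frac{3}{9-\nu^2}\right]\simeq1.127 .
\ee
The coefficient in Eq.~\eqref{law} is about $11.7$ (appendix~\ref{appN}). In a Boltzmann gas $\langle E^2\rangle=6(k_BT)^2$, and for $k_BT\ll E_b$
\be
\langle\alpha_{\rm rec}\rangle\simeq\frac{72\pi^2}{B_2^2}\,\frac{\hbar a^2}{m}\,\frac{(k_BT/E_b)^2}{\ln^3(E_b/k_BT)} .
\ee

These results belong to the zero-range limit. With a finite range, the $s$-wave cancellation has no reason to be exact. We expect the $1/\ell^6$ law to reappear at the lowest energies, with a non-universal coefficient that we have not calculated. The numerical test of that law in Ref.~\cite{DAE} used a scattering length of about ten van der Waals lengths, where range effects already change the dimer energy by $20\%$. It is therefore not in conflict with Eq.~\eqref{law}.

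\section{Conclusion}\label{conclusion}

The exact threshold solution of the three-boson problem is not special to three dimensions. For $2<d<4$ the integral equation is a difference equation of step $d-2$, and it can be solved without knowing the infinite set of zeros of its kernel. The recombination rate is an explicit amplitude times $\sin^2(\eta-\bar\eta)$, where $\eta$ is the atom-dimer phase shift.

In the plane, the difference equation becomes a differential equation. The outgoing atom-dimer wave is then governed by the monodromy of its solution, through the exponent of the logarithmic growth of the wavefunction. In the $s$ wave this exponent is the number of pairs. It is an integer, and the three-atom and atom-dimer channels decouple at zero energy. Universal recombination in a cold planar Bose gas consequently proceeds through the $d$ wave, and it is suppressed by the square of the temperature rather than by logarithms alone.

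\appendix

\section{Properties of the function $G$}\label{appG}

Insert $f=k^{1-d-\nu}$ in Eq.~\eqref{STM} and set $k'=ke^t$. Since $S_d/[(2\pi)^dc_d]=(2/\pi)\sin(\pi\eps/2)$, we get
\be\label{Wint}
1-G(\nu)=\frac4\pi\left(\frac43\right)^{\eps/2}\sin\frac{\pi\eps}2\int_{-\infty}^\infty dt\left\langle\frac{e^{-\nu t}}{2\cosh t+\cos\vartheta}\right\rangle ,
\ee
where the average has the weight $\sin^{d-2}\vartheta\,d\vartheta$. Eq.~\eqref{G} follows on expanding in $\cos\vartheta$, with $\langle\cos^{2n}\vartheta\rangle=(1/2)_n/(d/2)_n$ and
\[
\int_{-\infty}^\infty\frac{e^{-\nu t}\,dt}{(2\cosh t)^{j+1}}=\frac{1}{2\,j!}\,\Gamma\!\left(\frac{j+1+\nu}2\right)\Gamma\!\left(\frac{j+1-\nu}2\right).
\]

To locate the zeros, write $\cos\vartheta=2\cos\phi$ with $\pi/3\le\phi\le2\pi/3$. The integral over $t$ in Eq.~\eqref{Wint} is $\pi\sin(\nu\phi)/(\sin\phi\,\sin\pi\nu)$. Hence $1-G$ is a positive superposition of the functions $w_\phi(\nu)=\sin(\nu\phi)/\sin(\pi\nu)$, and it decays exponentially at $\pm i\infty$.

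The product formula for the sine shows that each $w_\phi$ increases from $0$ to $+\infty$ as $\nu^2$ goes from $-\infty$ to $1$. There is thus exactly one solution $\nu^2=s^2$ of $G=0$ in this range. For $\nu=\xi+i\zeta$ with $0<\xi\le1$ and $\zeta>0$,
\be
{\rm Im}\,w_\phi=\frac{\sin[(\pi-\phi)\xi]\,\sinh[(\pi+\phi)\zeta]-\sin[(\pi+\phi)\xi]\,\sinh[(\pi-\phi)\zeta]}{2|\sin\pi\nu|^2}.
\ee
This is positive, because
\[
\frac{\sinh[(\pi+\phi)\zeta]}{\sinh[(\pi-\phi)\zeta]}>\frac{\pi+\phi}{\pi-\phi}>\frac{\sin[(\pi+\phi)\xi]}{\sin[(\pi-\phi)\xi]} .
\]
Since $G$ is even and real on the real axis, it has no other zero in the strip.

\section{The planar $s$ wave at first order in the energy}\label{appS}

We take $M=0$ and look for $\Psi_0+E\Psi^{(1)}$, with $-\nabla^2\Psi^{(1)}=\Psi_0$ and no incoming atom-dimer wave. In four dimensions $\nabla^2(R^{\nu+1}v_\nu)=4(\nu+1)R^{\nu-1}v_\nu$. A particular solution is therefore
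\[
\Psi_{\rm p}=-a^2\Res_{\nu=1}\frac{C(\nu)\,\rho^{\nu+1}v_\nu}{\nu+1}.
\]
It does not obey Eq.~\eqref{BP2}. Proceeding as in Eq.~\eqref{defect} and integrating by parts, one finds the extra constant term
\be
a^2\Res_{\nu=1}\frac{C(\nu)\rho^{\nu+1}}{(\nu+1)^2}=a^2\Res_{\nu=3}\,U(\nu)\,C(\nu)\rho^{\nu-1},\qquad U(\nu)=-\frac{F_0(\nu-2)}{4F_0(\nu)} .
\ee
Both $C$ and $v_\nu$ are regular at $\nu=3$. Near this point, write $U={\cal R}/(\nu-3)+w'(\nu)$ with $w$ meromorphic. The function
\be
\Psi^{(1)}=\Psi_{\rm p}-a^2\Res_{\nu=3}\,wC\rho^{\nu-1}v_\nu-a^2{\cal R}\int_3^{\infty e^{i\pi/4}}d\nu\,C\rho^{\nu-1}v_\nu
\ee
then satisfies the contact condition. Indeed, the second term cancels the part containing $w'$, and the endpoint of the integral cancels $a^2{\cal R}C(3)\rho^2$. Only the integral contains an atom-dimer wave. This wave is outgoing and its amplitude has modulus $2\pi a^2|{\cal R}|$.

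To compute ${\cal R}$, note that $W_0(\nu)=\pi P_{(\nu-1)/2}(1/2)/\cos(\pi\nu/2)$, with $P_n$ the Legendre function. Set $L=\ln(4/3)$ and $D={\rm Li}_2(1/4)$. The series
\[
P_n(1-2z)=1+n\ln(1-z)-n^2{\rm Li}_2(z)+O(n^3)
\]
and the recurrence $(n+1)[P_{n+1}(x)-xP_n(x)]=(x^2-1)P_n'(x)$ give
\be\label{Wexp}
\begin{split}
W_0(1+z)&=-\frac2z+L+\left(\frac D2-\frac{\pi^2}{12}\right)z+O(z^2),\\
W_0(3+z)&=\frac1z-\frac{1+L}2+\left(\frac{1-3L-D}{4}+\frac{\pi^2}{24}\right)z+O(z^2).
\end{split}
\ee
The ratio $F_0(1+z)/F_0(3+z)$ has a triple pole at $z=0$. Its residue yields
\be
{\cal R}=\frac{B_0\,b}{8F_0'(3)},\qquad b=\frac{\pi^2}8-\frac{9L+9L^2+3D}{4}\simeq0.1995 .
\ee
By Eq.~\eqref{three}, the matching factor that multiplies $\Psi_0+E\Psi^{(1)}$ has modulus $1/(B_0\ell^3)$. To leading order in $1/\ell$, the $s$-wave rate is thus
\be\label{swave}
\alpha_{\rm rec}^{(M=0)}\simeq\frac{9\pi^3b^2}{8F_0'(3)^2}\,\frac{\hbar a^2}{m}\,\frac{(\kappa a)^4}{\ln^6(1/\kappa a)},
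\ee
with a coefficient of about $2.53$. It is smaller than Eq.~\eqref{law} by three powers of the logarithm.

\section{Numerical constants}\label{appN}

The constant $B_2$ is given by Eq.~\eqref{B2}. In the same way,
\be\label{F3}
|F_0'(3)|=\frac23\exp\int_0^3d\nu\left[W_0(\nu)-\frac4{1-\nu^2}+\frac6{9-\nu^2}\right].
\ee
Both integrands are even and analytic for $|\nu|<5$, and the integrals can be done by hand. The series~\eqref{WM} gives the following values and nearest poles.
\begin{center}
\begin{tabular}{c|cccc|c}
 & $\nu=0$ & $\nu=1$ & $\nu=2$ & $\nu=3$ & poles at $\pm5,\pm7$\\ \hline
Eq.~\eqref{B2} & $-0.21222$ & $-0.22427$ & $-0.26858$ & $-0.38641$ & $-\frac{10}{25-\nu^2}+\frac{217/16}{49-\nu^2}$\\[1mm]
Eq.~\eqref{F3} & $0.03817$ & $0.03768$ & $0.03499$ & $0.02283$ & $-\frac{5/2}{25-\nu^2}+\frac{49/4}{49-\nu^2}$
\end{tabular}
\end{center}
We integrate the pole terms exactly, and the remainders with the seven-point Newton-Cotes rule on $[-3,3]$. The integrals from $0$ to $3$ are $-0.7766$ and $0.1051$, so that $B_2\simeq1.127$ and $|F_0'(3)|\simeq0.7405$.

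\end{document}
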